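\documentclass[aps,prl,onecolumn,notitlepage,a4paper]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\stmt}[1]{\medskip\noindent\textit{#1}}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}
\title{Exact localization length of an interacting fermionic cloud in a disordered chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A band insulator of any finite size is released into a disordered
Fermi-Hubbard chain. We prove that, for arbitrarily weak disorder and all
sufficiently large $|U|$, the cloud stays localized at all times. With
probability one its localization length is exactly the largest one-particle
localization length, with no correction in $1/U$. The same holds for small
$|U|$, and for every $U$ at strong disorder. We also bound the doublon density
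from both sides. Its decay rate stays bounded as $|U|\to\infty$, so its tail is
much longer than the two-fluid picture predicts.
\end{abstract}
\maketitle

Anderson localization \cite{And} is understood quantitatively for one particle
on a chain. Eigenfunctions decay at the Lyapunov exponent of their energy.
Almost surely, a wave packet obeys a time-independent exponential bound at any
rate below the smallest Lyapunov exponent \cite{Buc,MS}.

Much less is known when the particles interact. Heuristic arguments and numerics
indicate that two particles can travel farther than one \cite{Shep,Frahm}, and a
duality between weak and strong coupling has been discussed for this problem
\cite{dual}. Localization of a fixed number of particles has been proved at
strong disorder and at weak interaction \cite{AW,CS,KN,Ek,BM}. These theorems
establish a positive decay rate without determining it. They also do not cover
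all energies at weak disorder and strong interaction.

The expansion of an ultracold Fermi gas from a band insulator (BI) \cite{Sch}
offers a concrete setting for the question. Massel \cite{Massel} studied this
quench in a disordered Hubbard chain, using simulations and the two-fluid model
of Ref.~\cite{Kaj}. He concluded that unpaired particles and doublons localize
separately, each as a free particle with its own hopping amplitude.

Here we prove the prediction for unpaired particles as an exact asymptotic law,
for any number of particles, in three regimes of parameters. One of them is
strong coupling at arbitrary disorder. To our knowledge, the dynamical
localization length of the interacting model has not been determined before in
any regime. We also prove that the prediction for doublons fails at long
distances.

We set the hopping amplitude to one and consider, on the infinite chain,
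\begin{equation}
H=-\sum_{j,\sigma}\big(c^\dagger_{j\sigma}c_{j+1\,\sigma}+\mathrm{h.c.}\big)
  +U\sum_jD_j+\sum_jV_jn_j ,
\end{equation}
where $n_j=n_{j\up}+n_{j\dn}$ and $D_j=n_{j\up}n_{j\dn}$. The $V_j$ are
independent and uniform on $[0,W]$, with $W>0$. The initial state $\psi_0$ has
the sites $-M,\dots,-1$ doubly occupied and all others empty, so there are
$N=2M$ particles. With $\psi(t)=e^{-itH}\psi_0$, the envelopes of the total,
unpaired and doublon densities are
\begin{equation}
\rho_j=\sup_t\langle n_j\rangle_{\psi(t)},\qquad
\rho^u_j=\sup_t\langle n_j-2D_j\rangle_{\psi(t)},\qquad
\rho^d_j=\sup_t\langle D_j\rangle_{\psi(t)} .
\end{equation}

We first recall some standard facts about the non-interacting problem
\cite{book}. Let $(h\phi)_j=-\phi_{j+1}-\phi_{j-1}+V_j\phi_j$, and let $h_I$ be
its restriction to an interval $I$. The density of states $k(E)$ is supported in
$[-2,W+2]$ and is at most $1/W$. The Lyapunov exponent is
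$\gamma(z)=\int\ln|z-E|\,k(E)\,dE$. It is continuous and strictly positive on
$\mathbb C$. For $z\notin[-2,W+2]$, almost surely (a.s.),
\begin{equation}\label{det}
|\det(h_{[1,j]}-z)|=e^{\gamma(z)j+o(j)} .
\end{equation}
Put $\gamma_*=\min_{E\in\mathbb R}\gamma(E)$ and $\gamma_e=\gamma(-2)$. The
bound on $k$, and Hadamard's inequality in \eqref{det}, give
\begin{equation}\label{gam}
\ln(W/2)-1\le\gamma_*\le\gamma_e\le\ln(W+2).
\end{equation}

For the interacting system, Ref.~\cite{Massel} predicts the lengths
$l_u=l_{loc}(W)$ and $l_d=l_{loc}(W|U|)$, where $l_{loc}$ is a closed-form
expression for the one-particle length at the band centre. In particular, the
predicted $1/l_d$ grows like $\ln|U|$. Our results are as follows.

\stmt{Theorem 1.} Fix $M\ge1$ and $0<\delta<1/2$. There are finite thresholds
$T=T(M,\delta,W)$ and $W_*=W_*(M,\delta)$ with the following property. Suppose
that
\begin{equation}\label{regimes}
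\text{(a) } |U|\ge T,\qquad\text{or (b) } |U|\le 1/T,\qquad
\text{or (c) } W\ge W_* \text{ and $U$ is arbitrary}.
\end{equation}
Then a.s.\ the $N$-particle spectrum is pure point, and
\begin{gather}
\lim_{|j|\to\infty}\frac{\ln\rho_j}{|j|}
=\lim_{|j|\to\infty}\frac{\ln\rho^u_j}{|j|}=-2\gamma_* ,\label{exact}\\
\limsup_{|j|\to\infty}\frac{\ln\rho^d_j}{|j|}\le-4(1-\delta)\gamma_* .\label{dup}
\end{gather}

\stmt{Theorem 2.} For all $M$, $U$ and $W$, a.s.
\begin{equation}\label{dlow}
\liminf_{|j|\to\infty}\frac{\ln\rho^d_j}{|j|}\ge-4\gamma_e .
\end{equation}

With the convention $\rho\sim e^{-2|j|/l}$, the two theorems read
\begin{equation}
l_u^{-1}=\gamma_*,\qquad 2(1-\delta)\gamma_*\le l_d^{-1}\le2\gamma_e .
\end{equation}
Thus $l_u$ depends on neither $U$ nor $M$ in the regimes \eqref{regimes}. The
rate $1/l_d$ never exceeds $2\ln(W+2)$, however large $|U|$ is. By \eqref{gam},
$l_d/l_u\to1/2$ as $W\to\infty$, uniformly in $U$.

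We begin with the upper bounds on the densities. A configuration of $n$
particles is an ordered list $x=(x_1\le\dots\le x_n)$ in which no site occurs
more than twice. Let $\Pi_x$ project onto all spin states with these positions.
Put $\|x\|=\max_i|x_i|$ and $\nu_x(k)=\#\{i:x_i>k\}$. We use the two metrics
\begin{equation}
|x-y|=\sum_i|x_i-y_i|=\sum_k|\nu_x(k)-\nu_y(k)|,\qquad
b(x,y)=\#\{k:\nu_x(k)\ne\nu_y(k)\}.
\end{equation}
The second counts the bonds across which charge must be moved. We combine them
into
\begin{equation}\label{metric}
d(x,y)=\max\{\gamma_*b(x,y),\,m|x-y|\},\qquad m=(1-\delta)\gamma_*>\gamma_*/2 .
\end{equation}

\stmt{Proposition.} The thresholds can be chosen so that the following holds in
the regimes \eqref{regimes}. Replace the potential $V_0$ at site $0$ by $V_0+K$,
for any fixed real $K$. For $n\le N$ and $\epsilon>0$, and all $n$-particle
configurations $x,y$,
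\begin{equation}\label{prop}
\sup_t\|\Pi_xe^{-itH}\Pi_y\|\le C_\epsilon\,e^{\epsilon(\|x\|+\|y\|)-d(x,y)} .
\end{equation}
The random constant is tight in $K$, that is,
$\sup_K\mathbb P(C_\epsilon>s)\to0$ as $s\to\infty$.
\medskip

The proof is in the Supplementary Information. By \eqref{prop}, every finitely
supported state has a precompact orbit, so the spectrum is pure point. Moreover
$b(x,y)\ge\|x\|-\|y\|$, and $|x-y|\ge2|j|-2\|y\|$ if $x$ has a doublon at $j$.
Summing \eqref{prop} over $x$ and renaming $\epsilon$, we find for every finitely
supported state $\varphi$ of at most $N$ particles
\begin{equation}\label{tails}
\sup_t\|n_je^{-itH}\varphi\|\le C\,e^{-(\gamma_*-\epsilon)|j|},\qquad
\sup_t\|D_je^{-itH}\varphi\|\le C\,e^{-(2m-\epsilon)|j|},
\end{equation}
with $C$ again tight in $K$. This proves \eqref{dup} and the upper bound in
\eqref{exact}.

For the lower bound in \eqref{exact} we must show that the BI emits particles at
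the least localized energies, with an amplitude that interference does not
cancel. By reflection symmetry it suffices to treat $j\to+\infty$. Let
$\Phi=c_{-1\up}\psi_0$ and $\Phi(t)=e^{-itH}\Phi$, and define
\begin{equation}
u_j(t)=\langle\Phi(t)|c_{j\up}|\psi(t)\rangle,\qquad
f_j(t)=U\langle\Phi(t)|n_{j\dn}c_{j\up}|\psi(t)\rangle .
\end{equation}
The Heisenberg equation gives $i\partial_tu=hu+f$, and $u_j(0)=0$ for $j\ge0$.
Since $n_{j\dn}c_{j\up}=n_{j\dn}c_{j\up}D_j$, Eq.~\eqref{tails} implies
\begin{equation}\label{source}
|f_j(t)|\le|U|\,\|n_{j\dn}\Phi(t)\|\,\|D_j\psi(t)\|\le C_\kappa e^{-\kappa j}
\qquad(j\ge0)
\end{equation}
for every $\kappa<\gamma_*+2m$, with $C_\kappa$ tight in $K$.

For $\im z=\eta>0$ write $\hat u_j=\int_0^\infty e^{izt}u_j(t)\,dt$, and likewise
$\hat f_j$. Let $\beta(z)$ be the value of $\hat u_{-1}$ when $H$ is replaced by
its restriction $H_-$ to the negative sites. Because $u_{-1}(0)=1$, the analytic
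function $\beta$ is never identically zero. By Fubini's theorem, for almost
every $z$ we have $\beta(z)\ne0$ a.s. We fix such a $z$ with $\gamma(z)$ as close
to $\gamma_*$ as we wish. Since $2m>\gamma_*$, we can then fix $\kappa$ with
\begin{equation}\label{kappa}
2\gamma(z)<\kappa<\gamma_*+2m .
\end{equation}

Let $\theta$ and $\chi$ solve $((h-z)\phi)_j=0$ for $j\ge1$, with $\theta_0=0$,
$\theta_1=1$, $\chi_0=1$ and $\chi$ square summable. Neither depends on $V_0$.
The Green function of $h_{[1,\infty)}$ is $\theta_{\min(j,k)}\chi_{\max(j,k)}$.
The moduli of its diagonal entries lie between $\eta/(W+2+|z|)^2$ and $1/\eta$.
As $\theta_{j+1}=\det(h_{[1,j]}-z)$, Eq.~\eqref{det} gives
$|\theta_j|=e^{\gamma(z)j+o(j)}$ and $|\chi_j|=e^{-\gamma(z)j+o(j)}$. The bounded
sequence $\hat u$ solves $((h-z)\hat u)_j=-\hat f_j$ for $j\ge0$. Hence, by
\eqref{source} and \eqref{kappa},
\begin{equation}\label{B}
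\frac{\hat u_j}{\chi_j}=\hat u_0-\sum_{k=1}^j\theta_k\hat f_k
-\frac{\theta_j}{\chi_j}\sum_{k>j}\chi_k\hat f_k
\ \xrightarrow[j\to\infty]{}\ B:=\hat u_0-\sum_{k\ge1}\theta_k\hat f_k .
\end{equation}
We show in two steps that the emission amplitude $B$ is a.s.\ nonzero.

The first step is to prove that $B$ is analytic in the potential $v$ at site
$0$, along the whole real axis. Write
$f_j(t)=U\langle\Phi|e^{itH}n_{j\dn}c_{j\up}e^{-itH}|\psi_0\rangle$, and
similarly for $u_j$. These expressions are entire in $v$, and
$\|e^{\pm itH}\|\le e^{2t|\im v|}$ for $t\ge0$. So $\hat u_0$ and all $\hat f_j$
are analytic on the strip $|\im v|\le r:=\eta/8$, and are bounded there by a
constant $C_0$.

Apply \eqref{source} for every $K\in W\mathbb Z$. For almost every choice of the
other potentials, the nonpositive subharmonic functions
$s_j=j^{-1}\ln(|\hat f_j|/C_0)$ then satisfy $\limsup_js_j(v)\le-\kappa$ for
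almost every real $v$. In each half of the strip, the real axis has harmonic
measure $1-|\im v|/r$. The Poisson inequality and Fatou's lemma give
\begin{equation}
\limsup_js_j(v)\le-\kappa/2\qquad\text{for }0<|\im v|<r/2 .
\end{equation}
By the sub-mean inequality on discs and Fatou's lemma again (Hartogs' argument),
this bound holds locally uniformly on all of $|\im v|<r/2$. Since
$\kappa/2>\gamma(z)$, the series for $B$ converges locally uniformly there. Thus
$B(v)$ either has isolated zeros or vanishes identically. The second alternative
is an event $\mathcal A$ that depends only on $(V_j)_{j\ne0}$.

The second step is to exclude $\mathcal A$ by turning site $0$ into a high
barrier. Let $\psi_-(t)=e^{-itH_-}\psi_0$, and let $\tau$ be the hopping term on
the bond $(-1,0)$. The vector $\tau\psi_-$ has exactly one particle at site $0$.
Therefore
\[
(i\partial_t-H)(\psi_--v^{-1}\tau\psi_-)
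=v^{-1}\big[(H-vn_0)\tau-\tau H_-\big]\psi_-=O(1/v).
\]
Duhamel's formula gives $\|\psi(t)-\psi_-(t)\|\le C(1+t)/v$ with a deterministic
$C$, and the same estimate holds for $\Phi$. As $v\to\infty$, it follows that
$\hat u_{-1}\to\beta(z)$ and $\hat u_1\to0$. The first inequality in
\eqref{source} gives $|\hat f_j|\le Cv^{-2}$ for all $j\ge0$. The equation at
site $0$ is $(v-z)\hat u_0=\hat u_{-1}+\hat u_1-\hat f_0$, so
$v\hat u_0\to\beta(z)$.

By \eqref{kappa} there is $s\in(1/2,1)$ with $(1-s)\kappa>\gamma(z)$.
Interpolating between our two bounds on $\hat f_k$ gives
\begin{equation}
v\sum_{k\ge1}|\theta_k\hat f_k|\le C\,v^{1-2s}\,C_\kappa^{1-s}
\sum_{k\ge1}|\theta_k|e^{-(1-s)\kappa k}.
\end{equation}
The last sum is a.s.\ finite and independent of $v$. Take $v=V_0+K$ and let
$K\to\infty$. By tightness of $C_\kappa$, $vB(v)\to\beta(z)\ne0$ in probability.
Hence $\mathbb P(\mathcal A)=0$, and $B(V_0)\ne0$ a.s.\ in the original model.

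Now $\rho_j^{1/2}\ge\sup_t|u_j(t)|\ge\eta|\hat u_j|=e^{-\gamma(z)j+o(j)}$ by
\eqref{B}. Letting $\gamma(z)\to\gamma_*$ along a sequence proves \eqref{exact}
for $\rho_j$. The statement for $\rho_j^u$ follows from
$\rho_j-2\rho^d_j\le\rho^u_j\le\rho_j$ and \eqref{dup}. This proves Theorem~1.

We turn to Theorem~2. The mechanism is that a doublon can break, travel as two
unpaired particles, and form again. Assume first that $U\ge0$. Choose the
occupation basis in which all $\up$ creation operators precede all $\dn$ ones,
each group ordered by position. Every off-diagonal entry of $H$ is then $0$ or
$-1$. So $e^{-sH}$ has nonnegative entries for $s\ge0$, and they can only
decrease if $H$ is restricted to a subset of basis states. Since $H\ge-2N$, the
same is true of $G=(H+2N+\eta)^{-1}$ for any $\eta>0$. The equation
$(H+2N+\eta)G=1$ also shows that
\begin{equation}\label{crude}
G(X,Y)\ge c^{\,p+1}
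\end{equation}
if the basis states $X,Y$ are joined by $p$ hops. Here $c>0$ is deterministic.

Call an interval $I$ of $\ell$ sites a well if the lowest eigenvalue of $h_I$ is
at most $-2+\eta$. For a large fixed $\ell$ this has positive probability. Every
well contains a site $w$ where its ground state has weight at least $1/\ell$, so
that
\begin{equation}\label{well}
e^{-sh_I}(w,w)\ge\ell^{-1}e^{s(2-\eta)} .
\end{equation}
We say that a particle at $w$ is parked. Almost surely there are $N-1$ disjoint
wells on the negative half-line. By the Borel-Cantelli lemma there is also a
well in $(j,j+\ln^2j]$ for all large $j$.

Starting from the BI $X_0$, define five further basis states.
\begin{itemize}
\item In $X_1$, one $\up$ particle is at $0$ and the others are parked in the
left wells, one in each.
\item In $X_2$, this $\up$ particle has moved to $j$.
\item In $X_3$, it is parked in the right well, and one $\dn$ particle has moved
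to $0$.
\item In $X_4$, this $\dn$ particle has moved to $j$.
\item In $X_5$, the $\up$ particle is back at $j$, forming a doublon.
\end{itemize}
The first, third and fifth moves need $O(\ln^2j)$ hops. By \eqref{crude}, the
corresponding entries of $G$ are at least $e^{-o(j)}$. For the other two moves,
confine the moving particle to $[0,j]$ and the others to their wells. The
restricted Hamiltonian is non-interacting. Using
$G=\int_0^\infty e^{-s(H+2N+\eta)}ds$ and \eqref{well}, each of these two entries
is at least
\begin{equation}
\ell^{1-N}(h_{[0,j]}+2+N\eta)^{-1}(0,j)
=\frac{\ell^{1-N}}{\det(h_{[0,j]}+2+N\eta)}=e^{-\gamma(-2-N\eta)j+o(j)} .
\end{equation}
By positivity, $G^5(X_5,X_0)\ge e^{-2\gamma(-2-N\eta)j+o(j)}$.

On the spectrum of $H$, the function $(E+2N+\eta)^{-5}$ agrees with a fixed
smooth function of compact support. Thus $G^5=\int g(t)e^{-itH}dt$ with $g$
integrable, and $G^5(X_5,X_0)\le\|g\|_1(\rho_j^d)^{1/2}$. Letting $\eta\to0$
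along a sequence, and using reflection symmetry, proves \eqref{dlow} for
$U\ge0$.

Negative $U$ is covered by the sign symmetry discussed in
Refs.~\cite{Sch,Massel}. The substitution $c_{j\sigma}\to(-1)^jc_{j\sigma}$ fixes
$\psi_0$ and maps $H(U,V)$ to $WN-H(-U,W-V)$. The potentials $W-V_j$ have the
same law as the $V_j$. So the three envelopes have the same law for $U$ and
$-U$, and Theorem~2 follows.

To summarize, in the regimes \eqref{regimes} the tail of the cloud consists of
unpaired particles, and its decay length is exactly $1/\gamma_*$. The doublon
tail has a decay rate bounded independently of $U$. These statements concern
$|j|\to\infty$, so they are compatible with the steep doublon core reported in
Ref.~\cite{Massel}. Our thresholds depend on the particle number and are not
explicit, and we make no claim at positive density. The exact doublon rate, and
the value of $l_u$ at weak disorder and intermediate $U$, are not determined
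here.

\section*{Supplementary Information}

We prove the Proposition. The framework is multiscale analysis \cite{vDK},
phrased in terms of eigenfunctions as in Refs.~\cite{EK,BM}, with the induction
on particle number of Refs.~\cite{AW,CS}. Lemma~1 is a finite-volume form of the
known sharp one-particle bound \cite{Buc,MS}. Lemma~2 uses Chulaevsky's idea of
shifting the potential in a region where two configurations carry different
charge \cite{Chu}. The additional ingredients are the treatment of $|U|=\infty$
and the removal of all loss in the one-particle rate.

\stmt{Notation.} Fix $n\le N$. For a finite interval $I$, let $X(I)$ be the set
of $n$-particle configurations in $I$. Let $P_\lambda$ be the eigenprojections
of the restricted Hamiltonian $H_I$, and put
\[
q_I(x,y)=\max_\lambda\|\Pi_xP_\lambda\|\,\|\Pi_yP_\lambda\|,\qquad
Q_I(x,y)=\sum_\lambda\|\Pi_xP_\lambda\Pi_y\| .
\]
Counting eigenvalues gives $Q_I\le(2|I|)^nq_I$. The Cauchy-Schwarz inequality
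and $\operatorname{tr}\Pi_x\le2^n$ give $Q_I\le2^n$. For $x\ne y$, the block
$\Pi_xH\Pi_y$ has norm at most $2$ and vanishes unless $|x-y|=1$.

An event is \emph{overwhelmingly likely} at scale $L$ if its complement has
probability $O(L^{-p})$ for every $p$. For a metric $\Delta$, the statement
$\Loc_n(\Delta)$ means that for every $\epsilon>0$ the event
\begin{equation}
q_I(x,y)\le e^{\epsilon\gamma_*L-\Delta(x,y)}\quad\text{for all }x,y\in X(I)
\end{equation}
is overwhelmingly likely, uniformly over intervals with $|I|\le L$.

Let $H^\infty$ be obtained from $H$ by deleting the interaction and all hops that
change the number of doublons. The notation above, Lemmas~2 and~3, and
Eq.~\eqref{split} below apply to it as well. They also apply when $V_0$ is
shifted by $K$, with constants independent of $K$. In Lemmas~1, 4 and~5 we take
$K=0$.

\stmt{Lemma 1.} $\Loc_1(\gamma_*|\cdot|)$ holds for every $W$.

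\stmt{Proof.} We use three known estimates.
\begin{itemize}
\item The probability that $h_I$ has an eigenvalue in a given energy interval of
length $s$ is at most $C|I|s$ \cite{Weg}.
\item The probability that it has two is at most $C(|I|s)^2$ \cite{Min}.
\item For each $\epsilon>0$, the transfer matrix $\mathcal M_S(E)$ across an
interval $S$ satisfies $\|\mathcal M_S(E)\|\ge e^{(\gamma(E)-\epsilon)|S|}$
except with probability $Ce^{-c|S|}$, uniformly in $E\in[-2,W+2]$
\cite{Buc,MS}.
\end{itemize}
Since $q_I\le1$, we may assume $y-x>\epsilon L$. Let $g_I=(h_I-E)^{-1}$ and
$S=[x+1,y-1]$. The resolvent identity gives
\[
g_I(x,y)=\frac{g_I(x,x)\,g_{I\cap(x,\infty)}(y,y)}{\det(h_S-E)} .
\]
Up to signs, the entries of $\mathcal M_S/\det(h_S-E)$ are $1$, two entries of
$g_S$, and a $2\times2$ minor of $g_S$. So
$\|\mathcal M_S\|\le C(1+\|g_S\|)^2|\det(h_S-E)|$. By the first and third
estimates, for each $E\in[-2,W+2]$,
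\begin{equation}\label{g1}
|g_I(x,y)|\le e^{\epsilon\gamma_*L-\gamma_*|x-y|}
\end{equation}
except with probability $Ce^{-cL}$.

By Markov's inequality and the second estimate, two events are overwhelmingly
likely. The energies in $[-2,W+2]$ violating \eqref{g1} have measure less than
$e^{-cL/2}$, and all level spacings exceed $e^{-cL/4}$. Choose an eigenvalue
attaining the maximum $q=q_I(x,y)$, and an energy $E$ within $e^{-cL/2}$ of it
that satisfies \eqref{g1}. The eigenfunction expansion gives
$|g_I(x,y)|\ge q\,(e^{cL/2}-2Le^{cL/4})\ge q$ for large $L$. A union bound over
$x,y$ finishes the proof.\done

\stmt{Cells.} For $x\in X(I)$ and an integer $r\ge1$, decompose
$I\cap\bigcup_i[x_i-r,x_i+r]$ into maximal intervals $S_1,\dots,S_k$. Together
they contain at most $3nr$ sites. The cell $\mathcal C=\mathcal C_r(x)$ is the
set of configurations with the same number of particles as $x$ in each $S_a$. It
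is \emph{connected} if $k=1$ and \emph{split} otherwise. A hop that leaves
$\mathcal C$ within $X(I)$ puts a particle at distance greater than $r$ from all
particles of $x$.

The restriction $H_{\mathcal C}$ is the sum of the $H_{S_a}$ on a tensor product,
so $Q_{\mathcal C}\le\prod_aQ_{S_a}$. Both $|\cdot|$ and $b$ are additive over
the $S_a$, so $d$ is at most the sum of its values on the $S_a$. This has the
following consequence. Let $\Delta$ be $d$ or a positive multiple of $|\cdot|$,
and suppose that $\Loc_{n'}(\Delta)$ holds for all $n'<n$. Then, for $\epsilon>0$
and $|I|\le\ell^3$, it is overwhelmingly likely at scale $\ell$ that
\begin{equation}\label{split}
Q_{\mathcal C}(x,y)\le e^{-(1-\epsilon)\Delta(x,y)}
\quad\text{for all split }\mathcal C=\mathcal C_\ell(x)
\text{ and }y\in\mathcal C\text{ with }|x-y|\ge\ell .
\end{equation}
From now on $R=12n\ell$.

\stmt{Lemma 2.} For $|I|\le\ell^3$ the following event is overwhelmingly likely
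at scale $\ell$, uniformly in $U$ and in $W$ bounded away from zero.

(S) If $|x-y|>6n^2R$ and $r,r'\in\{\ell,R\}$, the spectra of
$H_{\mathcal C_r(x)}$ and $H_{\mathcal C_{r'}(y)}$ are at distance at least
$e^{-\sqrt\ell}$.

\stmt{Proof.} We have $b(x,y)\ge|x-y|/n>6nR$. Fewer than $6nR$ bonds lie inside
the intervals of the two cells. Hence there is a bond such that the charge to
its right is constant on each cell, with different values on the two.

Condition on the potentials to its left. The cells depend on $p\le6nR$
potentials to its right. Adding $s$ to all of these changes the difference of
any two eigenvalues, one from each cell, by a nonzero integer multiple of $s$.
So each line in the direction $(1,\dots,1)$ meets the event that this difference
is below $e^{-\sqrt\ell}$ in modulus in an $s$-interval of length at most
$2e^{-\sqrt\ell}$. These lines enter the cube of potentials through $p$ faces.
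The event therefore has probability at most $2pe^{-\sqrt\ell}/W$. There are only
polynomially many pairs of cells and eigenvalues.\done

\stmt{Lemma 3.} Let $\mu\ge\mu_0>0$, and let $\ell$ be large depending on $n$ and
$\mu_0$. Let $\Delta$ be a metric on $X(I)$ such that
$\mu|x-y|\le\Delta(x,y)\le2\mu|x-y|$ and
\begin{equation}\label{cluster}
\Delta(x,y)\le\mu|x-y|+\mu R\quad
\text{if $\mathcal C_\ell(x)$ and $\mathcal C_\ell(y)$ are both connected.}
\end{equation}
Let $F$ be an interval of at most $R$ sites. Call $x$ \emph{exceptional} if
$\mathcal C_\ell(x)$ is connected and all particles of $x$ lie in $F$. Assume
(S). Assume also that for all other $x$, and all
$y\in\mathcal C=\mathcal C_\ell(x)$ with $|x-y|\ge\ell$,
\begin{equation}\label{good}
Q_{\mathcal C}(x,y)\le
\begin{cases}e^{-\Delta(x,y)},&\mathcal C\text{ split},\\
e^{-\mu|x-y|},&\mathcal C\text{ connected}.\end{cases}
\end{equation}
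Let $\lambda$ be an eigenvalue of $H_{I'}$ for a finite interval $I'\supseteq I$.
Then there is $x_*\in X(I)$ such that every corresponding eigenvector $\Psi$
satisfies
\begin{equation}\label{path}
\|\Pi_x\Psi\|\le e^{A\mu\ell-\alpha\Delta(x,Z)}\max_{w\in X(I)}\|\Pi_w\Psi\|
\quad(x\in X(I)),\qquad\alpha=1-A\ell^{-1/2}.
\end{equation}
Here $Z$ consists of the $w\in X(I)$ that satisfy $|w-x_*|\le6n^2R$ or have a
particle within $R+1$ of $I'\setminus I$. In particular, taking $I'=I$,
\begin{equation}\label{qbound}
q_I(x,y)\le e^{A'\mu\ell-\alpha\Delta(x,y)} .
\end{equation}
The constants $A,A'$ depend only on $n$ and $\mu_0$.

\stmt{Proof.} Call $x$ resonant if $\lambda$ is at distance less than
$e^{-\sqrt\ell}/2$ from the spectrum of its cell of radius $\ell$ or $R$. Let
$x_*$ be a resonant configuration, or any configuration if there is none. By
(S), all resonant configurations lie in $Z$.

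For $x\notin Z$, take $\mathcal C=\mathcal C_R(x)$ if $x$ is exceptional and
$\mathcal C=\mathcal C_\ell(x)$ otherwise. With
$\Pi_{\mathcal C}=\sum_{y\in\mathcal C}\Pi_y$, the eigenvalue equation gives
\[
\Pi_x\Psi=-\Pi_x(H_{\mathcal C}-\lambda)^{-1}\Pi_{\mathcal C}H_{I'}(1-\Pi_{\mathcal C})\Psi .
\]
Polynomially many hops leave $\mathcal C$, and all end in $X(I)$. For one of
them, $y\to x'$, we therefore have
\begin{equation}\label{step}
\|\Pi_x\Psi\|\le e^{2\sqrt\ell}\,Q_{\mathcal C}(x,y)\,\|\Pi_{x'}\Psi\| .
\end{equation}
Iterating defines a path $x=x^0,x^1,\dots$, which we stop when it enters $Z$.
Each step has length greater than $\ell$ and at most $O(\ell)$.

Assign to a step from a non-exceptional $x^i$ the cost $\Delta(x^i,x^{i+1})$ if
its cell is split, and $\mu|x^i-x^{i+1}|$ if it is connected. The cost is at
least $\mu\ell$, and the factor in \eqref{step} is at most
$e^{2\sqrt\ell+2\mu-\text{cost}}$. A step from an exceptional configuration is
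assigned no cost, and its factor is at most $2^ne^{2\sqrt\ell}$. Such a step puts
a particle outside $F$, so two of them are never consecutive. The product of the
factors along the path is thus at most $2^ne^{2\sqrt\ell-\alpha\Sigma}$, where
$\Sigma$ is the total cost. If the path never stops, $\Pi_x\Psi=0$.

Suppose that it stops at $x^s$. It remains to show that
$\Sigma\ge\Delta(x^0,x^s)-O(\mu\ell)$. If no step starts from a configuration
with connected $\mathcal C_\ell$, this is the triangle inequality. Otherwise let
$x^p$ and $x^{p'}$ be the first and last such starting points. The steps before
$p$ and after $p'$ cost at least $\Delta(x^0,x^p)+\Delta(x^{p'+1},x^s)$.

Among the steps $p,\dots,p'$, discard the stretch from the first exceptional
step to the last, inclusive. Its net displacement is $O(\ell)$, because any two
exceptional configurations are within distance $nR$. The remaining steps cost at
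least $\mu|x^p-x^{p'}|-O(\mu\ell)$. By \eqref{cluster}, this is at least
$\Delta(x^p,x^{p'})-O(\mu\ell)$. The triangle inequality now gives
\eqref{path}.\done

The path stays in the connected component of $x$ under the allowed hops, since
$Q_{\mathcal C}(x,y)=0$ for $y$ in another component. So $F$ may be chosen
separately for each component.

We will use Lemma~3 in the following way. Suppose that, for each small
$\epsilon$, its hypotheses are overwhelmingly likely for the pair
$(1-\epsilon)\Delta$, $(1-\epsilon)\mu$, with $|I|\le L$ and
$\ell=\lfloor\sqrt L\rfloor$. Since $\Delta=O(L)$ on $X(I)$, Eq.~\eqref{qbound}
then gives $\Loc_n(\Delta)$.

\stmt{Lemma 4.} $\Loc_n(\gamma_*|\cdot|)$ holds for all $n$, both for $U=0$ and
for $H^\infty$.

\stmt{Proof.} We use induction on $n$, starting from Lemma~1, and apply Lemma~3
with $\mu=(1-\epsilon)\gamma_*$ and $\Delta=\mu|\cdot|$. Split cells are covered
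by \eqref{split}.

At $U=0$ a connected cell describes free fermions in an interval $S$. Expanding
the Slater determinants bounds $Q_S(x,y)$ by a polynomial in $|S|$ times
$\max_\pi\prod_iq_S(x_i,y_{\pi(i)})$, where $\pi$ runs over permutations. Since
$\sum_i|x_i-y_{\pi(i)}|\ge|x-y|$, Lemma~1 gives \eqref{good}. The same argument
applies to $H^\infty$ on configurations without doublons. There the order of the
spins is frozen and the charges move as free spinless fermions \cite{OS}.

Now consider a component of $H^\infty$ that contains doublons. An allowed hop
exchanges an occupation number $1$ with a neighbouring $0$ or $2$. The word in
$0$ and $2$ obtained by deleting all singly occupied sites is therefore
conserved, as is familiar from fragmented models \cite{frag}. The position of a
letter is fixed by its rank in the word and by the number of unpaired particles
to its left. So, throughout the component, a given doublon stays within $n$ of a
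fixed site. A configuration with connected cell has diameter less than $3n\ell$.
All such configurations in the component thus lie in one interval $F$ of at most
$R$ sites. They are all exceptional, and no estimate is needed for them.\done

\stmt{Lemma 5.} For every $n$ and $0<a<1$ there are thresholds $T$ and $W_*$ such
that $\Loc_n(a\gamma_*|\cdot|)$ holds in the regimes \eqref{regimes}. It holds
uniformly in $U$ in (a) and (b), and uniformly in $U$ and $W$ in (c).

\stmt{Proof.} In each regime $\gamma_*$ is bounded away from zero, by \eqref{gam}
in case (c). Choose $a<a''<a'<1$, and assume the lemma for fewer particles with
$a'$ in place of $a$. For $n=1$ there are no split cells and nothing is assumed.
Put $m_0=a''\gamma_*$. In an interval of at most $\ell^3$ sites, (S) and the
bound \eqref{split} with right side $e^{-m_0|x-y|}$ fail with probability at most
$\omega(\ell)$. This function decays faster than every power, uniformly in the
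parameters.

Set $\ell_{k+1}=\lfloor\ell_k^{3/2}\rfloor$ and
$m_{k+1}=m_k(1-A_1\ell_k^{-1/2})$, with $A_1$ a large constant. Take $\ell_0$ so
large that $m_k\ge a\gamma_*$ for all $k$, and $\omega(\ell)\le\ell^{-31}$ for
$\ell\ge\ell_0$. Call an interval $S$ with $|S|\le3n\ell_k$ \emph{$k$-bad} if
$Q_S(x,y)>e^{-m_k|x-y|}$ for some $x,y$ with $|x-y|\ge\ell_k$. Let $p_k$ be the
largest probability that such an interval is $k$-bad.

Let $|I|\le3n\ell_{k+1}$. If $I$ does not contain two disjoint $k$-bad intervals,
then all its $k$-bad intervals lie in one interval $F$ of at most $9n\ell_k$
sites. Outside an event of probability $\omega(\ell_k)$, Lemma~3 then applies
with $\mu=m_k$ and $\Delta=m_k|\cdot|$. By \eqref{qbound}, $I$ is not
$(k+1)$-bad, provided $A_1$ was chosen large enough in terms of $A$ and $A'$.
Disjoint intervals are independent, so
\begin{equation}\label{rec}
p_{k+1}\le(3n\ell_{k+1})^4p_k^2+\omega(\ell_k).
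\end{equation}

We claim that $p_0\le\ell_0^{-20}$ if $\ell_0$ is fixed large enough and the
thresholds are then increased. Consider regime (a), and fix $S$ and the
potential. Take a sequence $|U|\to\infty$ and eigenvalues $\lambda$ of $H_S$.
Along a subsequence, $\lambda-kU$ converges for some integer $k$. Every limit of
corresponding unit eigenvectors has exactly $k$ doublons. Projecting the
eigenvalue equation onto that sector shows that it is an eigenvector of
$H_S^\infty$, with eigenvalue $\lim(\lambda-kU)$. Hence
\[
\limsup_{|U|\to\infty}q_S(x,y)\le q_S^\infty(x,y),
\]
where the right side refers to $H^\infty$. By Lemma~4, for large $\ell_0$ we have
$(2|S|)^nq^\infty_S(x,y)<e^{-m_0|x-y|}$ for all $|x-y|\ge\ell_0$, except with
probability $\ell_0^{-21}$. Only finitely many lengths of $S$ occur, so Fatou's
lemma proves the claim. Regime (b) is treated in the same way, with $U\to0$.

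In regime (c), fix $0<\epsilon<1-a''$. On the range of $\Pi_x$ the diagonal
energy is $\sum_iV_{x_i}$ plus a multiple of $U$. For $x\ne y$, these energies
differ by less than $W^{1-\epsilon}$ with probability at most $2W^{-\epsilon}$,
whatever $U$ is. Suppose this happens for no pair in $X(S)$. Then, for each
$\lambda$, the eigenvalue equation gives
\[
\|\Pi_xP_\lambda\|\le CW^{\epsilon-1}\max_{|y-x|=1}\|\Pi_yP_\lambda\|
\]
for all $x$ but at most one. Iterating gives
$q_S(x,y)\le(CW^{\epsilon-1})^{|x-y|}$. As $\gamma_*\le\ln(W+2)$, the claim
follows for large $W$.

Equation \eqref{rec} now gives $p_k\le\ell_k^{-20}$ for all $k$. It also shows
that a bound $p_k\le\ell_k^{-s}$ for all large $k$, with $s\ge20$, implies the
same bound with $s+1$. So $p_k$ decays faster than every power of $\ell_k$. Given
$|I|\le L$, choose $k$ with $\ell_{k+1}\le L<\ell_{k+2}$. It is overwhelmingly
likely that $I$ contains no $k$-bad interval. Since $\ell_k=o(L)$ and
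$L\le\ell_k^3$, Eq.~\eqref{qbound} at scale $\ell_k$ proves the lemma.\done

\stmt{Proof of the Proposition.} Use Lemma~5 to choose the thresholds so that
$\Loc_n(m|\cdot|)$ holds for all $n\le N$ at $K=0$. Fix $U$ and $W$ in
\eqref{regimes}. We prove $\Loc_n(d)$, uniformly in $K$, by induction on $n$.

Take $F=[-3n\ell,3n\ell]$. Every $x$ whose cell is connected and involves site
$0$ is then exceptional, and the other connected cells do not depend on $K$. For
$n=1$ we have $d=\gamma_*|\cdot|$, and Lemma~1 verifies \eqref{good} with
$\mu=(1-\epsilon)\gamma_*$ and $\Delta=(1-\epsilon)d$.

For $n\ge2$, take $\mu=(1-\epsilon)m$ and $\Delta=(1-\epsilon)d$. Split cells
satisfy \eqref{good} by \eqref{split} and the induction hypothesis.
Non-exceptional connected cells satisfy it by Lemma~5. Since $b\le|\cdot|$ and
$\gamma_*<2m$, we have $m|\cdot|\le d\le2m|\cdot|$.

To check \eqref{cluster}, let $x$ and $y$ have connected cells. Then
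$|\nu_x(k)-\nu_y(k)|$ equals $0$ or $n$ for all but $6n\ell$ values of $k$. Hence
$b(x,y)\le|x-y|/2+6n\ell$, and
\[
\gamma_*b(x,y)\le m|x-y|+mR .
\]
This is \eqref{cluster}. It says that moving a whole cluster costs at least as
much as moving one free particle, which is why the loss $\delta$ does not affect
the rate $\gamma_*$. Lemma~3 now gives $\Loc_n(d)$.

Finally we pass to the infinite chain. Let $I=[-(4n+2)L,(4n+2)L]$ and
$\ell=\lfloor\sqrt L\rfloor$. We have just shown that the hypotheses of Lemma~3
hold on $I$ with $\Delta=(1-\epsilon)d$, except with probability $L^{-2}$. This is
true for all $L\ge L_1$, where $L_1$ does not depend on $K$.

Let $\|x\|,\|y\|\le L$. Then $d(x,y)\le4nmL$, while both configurations are at
$d$-distance at least $4nmL$ from any configuration with a particle within $R+1$
of the complement of $I$. Therefore $d(x,Z)+d(y,Z)\ge d(x,y)-O(\ell)$. Apply
\eqref{path} to an orthonormal eigenbasis $\{\Psi\}$ of $H_{I'}$, for any finite
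interval $I'\supseteq I$. For large $L$,
\[
\sup_t\|\Pi_xe^{-itH_{I'}}\Pi_y\|
\le\sum_\Psi\|\Pi_x\Psi\|\,\|\Pi_y\Psi\|
\le e^{C\epsilon L-d(x,y)}\sum_{w\in X(I)}\sum_\Psi\|\Pi_w\Psi\|^2
\le(2|I|)^ne^{C\epsilon L-d(x,y)} ,
\]
with $C$ independent of $\epsilon$ and $K$. The bound passes to $H$ by strong
convergence as $I'\uparrow\mathbb Z$.

It holds simultaneously for all $L\ge L_2\ge L_1$, except with probability at
most $\sum_{L\ge L_2}L^{-2}$. Taking $L=\max(\|x\|,\|y\|,L_2)$ and renaming
$\epsilon$ gives \eqref{prop}, with a constant bounded in terms of $L_2$ and
independently of $K$. This also proves tightness.\done

\begin{thebibliography}{99}
\bibitem{And} P.~W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Buc} V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom,
F. Wang, and Z. Zhang, Trans. Amer. Math. Soc. \textbf{372}, 3619 (2019);
arXiv:1706.06135.
\bibitem{MS} D. Macera and S. Sodin, \emph{Anderson localisation for
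quasi-one-dimensional random operators}, arXiv:2110.00097.
\bibitem{Shep} D.~L. Shepelyansky, Phys. Rev. Lett. \textbf{73}, 2607 (1994).
\bibitem{Frahm} K.~M. Frahm, arXiv:cond-mat/9809188.
\bibitem{dual} S. De Toro Arias, X. Waintal, and J.-L. Pichard,
arXiv:cond-mat/9808136.
\bibitem{AW} M. Aizenman and S. Warzel, Commun. Math. Phys. \textbf{290}, 903
(2009).
\bibitem{CS} V. Chulaevsky and Y. Suhov, Math. Phys. Anal. Geom. \textbf{12}, 117
(2009).
\bibitem{KN} A. Klein and S.~T. Nguyen, J. Stat. Phys. \textbf{151}, 938 (2013).
\bibitem{Ek} T. Ekanga, \emph{Multi-particle localization for weakly interacting
Anderson tight-binding models}, arXiv:1312.4180.
\bibitem{BM} B. Bringmann and D. Mendelson, \emph{An eigensystem approach to
Anderson localization for multi-particle systems}, arXiv:2010.03669.
\bibitem{Sch} U. Schneider \emph{et al.}, Nat. Phys. \textbf{8}, 213 (2012).
\bibitem{Massel} F. Massel, \emph{Anderson localization in an interacting
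fermionic system}, arXiv:1305.2018.
\bibitem{Kaj} J. Kajala, F. Massel, and P. T\"orm\"a, Phys. Rev. Lett.
\textbf{106}, 206401 (2011).
\bibitem{book} M. Aizenman and S. Warzel, \emph{Random Operators} (American
Mathematical Society, 2015).
\bibitem{vDK} H. von Dreifus and A. Klein, Commun. Math. Phys. \textbf{124}, 285
(1989).
\bibitem{EK} A. Elgart and A. Klein, J. Funct. Anal. \textbf{271}, 3465 (2016).
\bibitem{Chu} V. Chulaevsky, \emph{A remark on charge transfer processes in
multi-particle systems}, arXiv:1005.3387.
\bibitem{Weg} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{Min} N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).
\bibitem{OS} M. Ogata and H. Shiba, Phys. Rev. B \textbf{41}, 2326 (1990).
\bibitem{frag} S. Moudgalya and O.~I. Motrunich, Phys. Rev. X \textbf{12}, 011050
(2022).
\end{thebibliography}
\end{document}
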